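\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\setlist[enumerate,1]{label={\rm(\roman*)}, ref={\rm\roman*}}

\newcommand{\F}{\mathscr F}
\newcommand{\OO}{\mathscr O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}

\title{Regular foliations on simply connected varieties without holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct regular foliations with non-algebraic leaves on smooth projective varieties which are simply connected, have trivial Chow group of zero-cycles, and carry no holomorphic forms, no symmetric differentials, and no covariant tensors of degree below a prescribed bound. Thus these consequences of rational connectedness do not suffice for Touzet's conjecture. The conjecture itself is not settled here.
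\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the hypothesis of a conjecture of Touzet, recorded in \cite{Druel}: a regular foliation on a smooth projective rationally connected variety should have algebraic leaves. A rationally connected variety $X$ is simply connected, has $\CH_0(X)=\ZZ$, and satisfies
\begin{equation*}
H^0\bigl(X,(\Omega^1_X)^{\otimes m}\bigr)=0 \tag{$*_m$}
\end{equation*}
for all $m\geq 1$. According to a conjecture of Mumford, the conditions $(*_m)$ taken together characterize rational connectedness (see \cite[Section~IV.3]{Kollar96}). It is therefore natural to ask whether the leaves are already algebraic when $X$ is simply connected, has trivial $\CH_0$, and satisfies some fixed finite set of the conditions $(*_m)$. We show that the answer is no, whichever finite set is chosen.

\subsection{}
For surfaces, Touzet's conjecture follows from Brunella's classification \cite{Brunella}. Druel \cite{Druel} proved it for weak Fano manifolds, and Figueredo \cite{Figueredo} obtained results in codimension one on threefolds. More recently, Druel's theorem was extended to mildly singular foliations of codimension one in \cite{DPPT}, and the analogous problem in positive characteristic was studied in \cite{FMST}.

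The closest examples known to us each have one of the first two properties above, but not both. The characteristic foliation on a smooth ample divisor in a hyperk\"ahler manifold of dimension at least four is regular, and it is not algebraic by a theorem of Hwang and Viehweg \cite{HV}. Such a divisor is simply connected, but it carries a holomorphic $2$-form. The quaternionic fake quadrics of \cite{Shavel} have no holomorphic forms and carry two regular non-algebraic foliations, but their fundamental groups are infinite. (For these surfaces the triviality of $\CH_0$ is the prediction of Bloch's conjecture.)

\begin{thm}\label{T:main}
For every $n\geq 3$ there exist a smooth projective uniruled variety $X$ of dimension $n+4$ and a regular foliation by curves on $X$ with the following properties.
\begin{enumerate}
\item\label{i:leaves} (Leaves) The leaf through a very general point is not algebraic.
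\item\label{i:pi} (Fundamental group) The variety $X$ is simply connected.
\item\label{i:chow} (Zero-cycles and forms) We have $\CH_0(X)=\ZZ$, and $H^0(X,\Omega^p_X)=0$ for all $p\geq1$.
\item\label{i:tensor} (Tensors) If $m_1,\dots,m_r$ are positive integers with $r\geq 1$ and $\sum_i\min(m_i,3)<n$, then
$$
H^0\bigl(X,\Sym^{m_1}\Omega^1_X\otimes\cdots\otimes\Sym^{m_r}\Omega^1_X\bigr)=0.
$$
In particular $(*_m)$ holds for $1\leq m<n$, and if $n\geq 4$, then $X$ has no nonzero symmetric differentials of positive degree.
\end{enumerate}
\end{thm}

If \eqref{i:tensor} is not required, the dimension can be lowered.

\begin{thm}\label{T:four}
There exists a smooth projective fourfold with a regular foliation by curves satisfying \eqref{i:leaves}, \eqref{i:pi}, and \eqref{i:chow}.
\end{thm}

\begin{cor}
For all $r\geq1$ and $q\geq3$ there exists a smooth projective variety with a regular foliation of rank $r$ and codimension $q$ satisfying \eqref{i:leaves}, \eqref{i:pi}, and \eqref{i:chow}.
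\end{cor}

\begin{proof}
With $(X,\F)$ as in Theorem~\ref{T:four}, take $\F\oplus T_{\PP^{r-1}}$ on $X\times\PP^{r-1}\times\PP^{q-3}$.
\end{proof}

\begin{rem}
Our varieties are not rationally connected (Remark~\ref{R:notRC}), so we do not disprove Touzet's conjecture. Granting Mumford's conjecture, Theorem~\ref{T:main} says that Touzet's conjecture becomes false as soon as the infinite list of conditions in its hypothesis is truncated.
\end{rem}

\subsection{}
The examples are resolutions of finite quotients $M/G$. A regular foliation on $M$ survives on a resolution provided that every stabilizer acts trivially on its tangent line (Section~\ref{S:quotients}). We need many elements of $G$ to have fixed points, in order to kill the fundamental group and the tensors, and the difficulty is to make one foliation tangent to all of the fixed loci.

We do this with a family of foliations on a product $C\times E$, with $E$ elliptic, parametrized by $\PP^1$. Its general member is a turbulent foliation in the sense of \cite{Ghys,Brunella}. The family specializes to the direction of $E$ at the fixed points of one involution of $\PP^1$, and to the direction of $C$ at those of another (Section~\ref{S:threefold}). The remaining elements of $G$ are made to act freely on two auxiliary factors. One is a second curve, taken from the surfaces with $p_g=q=0$ of Pardini \cite{Pardini} and Bauer--Catanese \cite{BC} (Section~\ref{S:curves}). The other is a cover of $(\PP^1)^n$ (Section~\ref{S:cover}). Zero-cycles are computed by decomposing into characters, as in Inose--Mizukami \cite{IM}.

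\subsection{Conventions}
We work over $\CC$. A regular foliation by curves on a smooth variety is a line subbundle of its tangent bundle. We write $A(Y)$ for $\CH_0(Y)\otimes\QQ$, and $\HH$ for the upper half plane.

\section{Finite quotients}\label{S:quotients}

\subsection{}\label{P:setup}
Let $G$ be a finite group acting faithfully on a smooth projective variety $M$, and let $X\rightarrow M/G$ be the functorial resolution of singularities. It is projective and is an isomorphism over the smooth locus. Moreover, every vector field on an open subset of $M/G$ lifts to its preimage in $X$ by \cite[Corollary~4.7]{GKK}.

\begin{prop}\label{P:descent}
Let $\F\subset T_M$ be a $G$-stable regular foliation by curves. Suppose that every $g\in G$ acts trivially on the fiber of $\F$ at each of its fixed points. Then the foliation induced on the quotient of the free locus extends to a regular foliation on $X$.
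\end{prop}

\begin{proof}
Let $x\in M$ have stabilizer $G_x$, and let $U$ be a $G$-stable affine neighborhood of $x$. Choose $v_0\in\Gamma(U,\F)$ which is nonzero at $x$ and vanishes at the other points of its orbit. By hypothesis the invariant section $v=\sum_g g_*v_0$ has value $|G_x|v_0(x)\neq0$ at $x$.

Next choose a function $t_0$ on $U$ such that $v(t_0)$ is $1$ at $x$ and $0$ on the rest of the orbit, and set $t=\sum_g g^*t_0$. Then $v(t)(x)=|G_x|$. After shrinking $U$, we may assume that the invariant function $v(t)$ is a unit.

Now $v$ is a vector field on $U/G$, so it lifts to a vector field $\tilde v$ on the preimage of $U/G$ in $X$. Since $\tilde v(t)$ is a unit, $\tilde v$ has no zeros. Two invariant generators of $\F$ differ by an invariant unit, so the subbundles generated by the various $\tilde v$ glue.
\end{proof}

\subsection{}\label{P:pi}
Let $M_0$ be a smooth projective variety with $G$-action which is equivariantly birational to $M$. Resolving quotient singularities does not change the fundamental group \cite[Theorem~7.8]{Kollar93}, so $\pi_1(X)\simeq\pi_1(M_0/G)$. We compute the latter using Armstrong's theorem \cite{Armstrong}: if a group $\Pi$ acts properly discontinuously on a simply connected manifold, then the fundamental group of the quotient is $\Pi/\Pi_0$, where $\Pi_0$ is generated by the elements having a fixed point.

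\begin{lem}\label{L:chow}
Suppose that $M_0=\prod_jY_j$, with $G$ acting on each factor, and that $\bigl(\bigotimes_jA(Y_j)\bigr)^G=\QQ$. Then $\CH_0(X)=\ZZ$, and $H^0(X,\Omega^p_X)=0$ for $p\geq1$.
\end{lem}

\begin{proof}
The exterior product $\bigotimes_jA(Y_j)\rightarrow A(M_0)$ is surjective and equivariant. The dominant rational map $M_0\dashrightarrow X$ induces a $G$-invariant surjection $A(M_0)\rightarrow A(X)$. Hence $A(X)=\QQ$. By the Mumford--Roitman theorem \cite[Theorem~10.17]{Voisin}, $X$ has no holomorphic forms of positive degree. In particular its Albanese variety is zero. The torsion of $\CH_0(X)$ injects into the Albanese variety \cite{Roitman}, so $\CH_0(X)=\ZZ$.
\end{proof}

\section{Two curves}\label{S:curves}

\subsection{}\label{P:curves}
Let $H=(\ZZ/2)^3$ with basis $e_1,e_2,e_3$, and set $e=e_1+e_2+e_3$. Let $C$ and $C'$ be Galois covers of $\PP^1$ with group $H$, branched over six and five points respectively, with local monodromies
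$$
C\colon\ e_1,\ e_1,\ e_2,\ e_2,\ e_3,\ e_3,\qquad
C'\colon\ e+e_1,\ e+e_2,\ e+e_3,\ e,\ e.
$$
Each list generates $H$ and sums to zero, so such connected covers exist. They have genus $5$ and $3$. A nonzero element of $H$ has a fixed point on one of these curves exactly when it occurs in the corresponding list. Since the lists are disjoint, no nonzero element has fixed points on both.

For $I\subset\{1,2,3\}$ let $\chi_I\colon H\rightarrow\{\pm1\}$ be the character with $\chi_I(e_i)=-1$ exactly for $i\in I$. We abbreviate $\chi_{\{1,2,3\}}$ to $\chi$.

\begin{lem}\label{L:characters}
We have $A(C)^H=A(C')^H=\QQ$. For every nontrivial character $\psi$ of $H$, at least one of the eigenspaces $A(C)^\psi$ and $A(C')^\psi$ is zero.
\end{lem}

\begin{proof}
For a subgroup $H'\subset H$ we have $A(C)^{H'}=A(C/H')$, and likewise for $C'$. This gives the first statement, and shows that the $\psi$-eigenspace vanishes when the quotient by $\ker\psi$ is rational. That quotient is a double cover of $\PP^1$, branched where $\psi$ takes the value $-1$ on the monodromy. For $\psi=\chi_I$ there are exactly two such points for $C$ if $|I|=1$, and exactly two for $C'$ if $|I|=2$ or $3$.
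\end{proof}

\subsection{}\label{P:omega}
The kernel of $\chi$ contains none of the $e_i$, so $C\rightarrow C/\ker\chi$ is \'etale. Placing one branch point at infinity, we can write the quotient as $y^2=f(x)$ with $f$ of degree $5$. Let $\omega$ be the pullback of $dx/y$ to $C$. This is a holomorphic $1$-form with
$$
h^*\omega=\chi(h)\omega\qquad(h\in H).
$$
All of its zeros are double, and they lie over the branch point at infinity.

\section{Construction of a foliated threefold}\label{S:threefold}

\subsection{}\label{P:N}
Let $E$ be an elliptic curve with invariant vector field $\partial_z$. Let $B$ be a smooth projective curve with a nonconstant map $u\colon B\rightarrow\PP^1$ which is unramified over $\pm1$. For Theorem~\ref{T:main} we only need $B=\PP^1$. Set
$$
t=u-u^{-1}.
$$
This function is a local coordinate at each of its zeros.

Let $\Sigma$ be the blowup of $C\times B$ at the finitely many points where both $\omega$ and $t$ vanish, and set $N=\Sigma\times E$. Let $w$ be the rational vector field on $C\times B$ which is tangent to the first factor and satisfies $\omega(w)=t^3$. Define $\F\subset T_N$ to be the saturated subsheaf generically generated by
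$$
\vartheta=\partial_z+w.
$$

\begin{prop}\label{P:regular}
The foliation $\F$ is regular.
\end{prop}

\begin{proof}
We exhibit local generators without zeros. Away from the exceptional curves, let $c$ be a local coordinate on $C$ and write $\omega=\varphi(c)\,dc$. We take
\begin{equation}\label{E:gen1}
\varphi\,\partial_z+t^3\partial_c\quad\text{where $t$ is finite},\qquad
t^{-3}\varphi\,\partial_z+\partial_c\quad\text{near the poles of $t$}.
\end{equation}
The first of these has no zeros because $\varphi$ and $t$ do not vanish simultaneously.

Near a zero of $\omega$ choose $c$ so that $\omega=c^2dc$. The blowup has two charts. In the chart with coordinates $(t,s)$, where $c=ts$, we have $w=s^{-2}\partial_s$, and we take
\begin{equation}\label{E:gen2}
s^2\vartheta=s^2\partial_z+\partial_s.
\end{equation}
In the chart with coordinates $(c,s')$, where $t=cs'$, we have $w=s'^3(c\,\partial_c-s'\partial_{s'})$. Here $\vartheta$ itself is holomorphic, and it has no zeros since its $\partial_z$-component is $1$.
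\end{proof}

\begin{prop}\label{P:fixed}
Let $h\in H$, let $\beta$ be an automorphism of $B$, and let $\varepsilon\in\{\pm1\}$. Assume that $\beta^*u=\varepsilon u^{\chi(h)}$. Then the automorphism $g=(h,\beta,\varepsilon)$ of $C\times B\times E$ lifts to $N$ and preserves $\F$. If $\varepsilon=1$ or $h=0$, then $g$ acts trivially on the fiber of $\F$ at each of its fixed points.
\end{prop}

\begin{proof}
We have $g^*t=\varepsilon\chi(h)t$ and $g^*\omega=\chi(h)\omega$. So $g$ preserves the center of the blowup and multiplies both $w$ and $\partial_z$ by $\varepsilon$. This proves the first statement. For the second there are three cases.

If $h=0$ and $\varepsilon=1$, then $g$ fixes $c$, $t$, and $z$. It therefore fixes the local generators in the proof of Proposition~\ref{P:regular}.

If $h=0$ and $\varepsilon=-1$, then at a fixed point $u$ is $0$ or $\infty$, so $t$ has a pole. By \eqref{E:gen1} the fiber of $\F$ is spanned by $\partial_c$, which $g$ fixes.

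Finally suppose that $h\neq0$ and $\varepsilon=1$. If $g$ has a fixed point, then $h$ is one of the $e_i$. Hence $\chi(h)=-1$, and at the fixed point we have $u=\pm1$ and $t=0$. Over $t=0$ the invariant vector field $\vartheta$ generates $\F$ except at the points with $s=0$ on the exceptional divisors. Suppose that such a point is fixed. Then $h$ is an involution fixing the corresponding zero of $\omega$, and it sends $c^3$ to $-c^3$, so $h^*c=-c$. As $g^*t=-t$, the coordinate $s=c/t$ is invariant, and so is the generator \eqref{E:gen2}.
\end{proof}

\begin{rem}
The last statement of Proposition~\ref{P:fixed} does not cover the elements with $h=e_i$ and $\varepsilon=-1$. For $B=\PP^1$ these have isolated fixed points over $u^2=-1$, where they act on $\F$ by $-1$. They are the elements which have to be made to act freely.
\end{rem}

\begin{lem}\label{L:leaves}
The leaf of $\F$ through a very general point of $N$ is not algebraic.
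\end{lem}

\begin{proof}
Let $b\in B$ be a point where $\lambda=t(b)^3$ is finite and nonzero. The leaves on $C\times\{b\}\times E$ are defined by $\omega=\lambda\,dz$. Suppose one of them is algebraic, and let $\Gamma$ be the normalization of its closure. Then $\Gamma$ dominates $C$, so the image of $H_1(\Gamma,\ZZ)$ in $H_1(C,\ZZ)$ has finite index. Since $\omega=\lambda\,dz$ on $\Gamma$, it follows that $\lambda$ is the ratio of a nonzero period of $\omega$ to a nonzero period of $dz$. This leaves only countably many possibilities for $b$.
\end{proof}

\section{Interlude on a cover of $(\PP^1)^n$}\label{S:cover}

\subsection{}
Fix $n\geq3$, and let $S=(\PP^1)^n$. Let $\iota$ be the involution of $S$ which changes the sign of every affine coordinate; it has $2^n$ fixed points. Let $\rho\colon S\rightarrow(\PP^1)^n$ square every coordinate, and set $L=\rho^*\OO(1,\dots,1)$. This is an ample line bundle, and $\iota$ acts on it, trivially on the fibers over the fixed points.

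Let $F_1,F_2,F_3\in H^0(S,L^2)$ be the pullbacks of three general sections of $\OO(2,\dots,2)$. By Bertini's theorem their divisors $D_i$ are smooth and meet transversally, and they avoid the fixed points of $\iota$. Therefore the subvariety
$$
Z=\{w_1^2=F_1,\ w_2^2=F_2,\ w_3^2=F_3\}
$$
of the total space $V$ of $L^{\oplus3}$ is smooth. The group $H\times\langle\iota\rangle$ acts on $Z$, with $e_i$ changing the sign of $w_i$, and $Z/H=S$.

\begin{lem}\label{L:Z}
\leavevmode
\begin{enumerate}
\item\label{Z1} The involution $\iota$ and every element of $H$ have fixed points on $Z$. For $0\neq h\in H$, the element $\iota h$ has none.
\item\label{Z2} The variety $Z$ is connected and simply connected.
\item\label{Z3} The vanishing in Theorem~\ref{T:main}\eqref{i:tensor} holds with $Z$ in place of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The intersection $D_1\cap D_2\cap D_3$ is nonempty since $n\geq3$, and $H$ fixes the points above it. On the fiber of $Z$ over a fixed point of $\iota$, the involution $\iota$ acts trivially and $H$ acts freely. This gives \eqref{Z1}.

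For \eqref{Z2}, write $Z\rightarrow S$ as a tower of three double covers $Y'\rightarrow Y$, each branched along a smooth ample divisor $D$. If $Y$ is connected, then so is $Y'$. The ramification divisor is ample on $Y'$ and maps isomorphically to $D$. The Lefschetz theorem therefore gives $\pi_1(Y')\simeq\pi_1(D)\simeq\pi_1(Y)$.

For \eqref{Z3}, let $\mathscr I=(L^{-2})^{\oplus3}|_Z$ be the conormal bundle of $Z$ in $V$. The bundle $\Sym^m\Omega^1_Z$ has a Koszul resolution with terms
$$
\textstyle\bigwedge^j\mathscr I\otimes\Sym^{m-j}\bigl(\Omega^1_V|_Z\bigr),\qquad 0\leq j\leq\min(m,3).
$$
Tensoring these resolutions, we get a resolution $K_\bullet$ of $\bigotimes_i\Sym^{m_i}\Omega^1_Z$ of length less than $n$. It suffices to show that $H^j(Z,K_j)=0$ for all $j$.

The bundle $\Omega^1_V|_Z$ is filtered by pullbacks of $L^{-1}$ and of the cotangent bundles of the factors of $S$. These are anti-nef line bundles of negative degree with respect to any polarization. So $K_0$ is filtered by line bundles of negative degree, and it has no sections. For $j\geq1$ the bundle $K_j$ is filtered by anti-ample line bundles. Since $j<n$, we conclude by Kodaira vanishing.
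\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{}
Take $B=\PP^1$ with coordinate $u$ in Section~\ref{P:N}. Let $G=H\times H\times\{\pm1\}$ act on
$$
M_0=C\times C'\times E\times\PP^1\times Z
$$
as follows. The element $(h,h',\varepsilon)$ acts by $h$ on $C$, by $h'$ on $C'$, by $\varepsilon$ on $E$, and by $u\mapsto\varepsilon u^{\chi(h)}$ on $\PP^1$. On $Z$ it acts by $h+h'$ if $\varepsilon=1$, and by $\iota(h+h')$ if $\varepsilon=-1$. The action lifts to the blowup $M=N\times C'\times Z$ of $M_0$, and it preserves the subbundle $\F\subset T_N\subset T_M$.

Let $X$ be the functorial resolution of $M/G$. It has dimension $n+4$, and it is uniruled since $M_0$ is.

\subsection{The foliation}
We check the hypothesis of Proposition~\ref{P:descent}. Let $g=(h,h',\varepsilon)$ have a fixed point on $M$. If $\varepsilon=-1$, then $h=h'$ by Lemma~\ref{L:Z}\eqref{Z1}. In this case $h$ has fixed points on both $C$ and $C'$, so $h=0$. Thus $\varepsilon=1$ or $h=0$, and Proposition~\ref{P:fixed} applies.

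We obtain a regular foliation on $X$. Over the free locus its leaves are the images of those of $\F$ under a finite \'etale map. So \eqref{i:leaves} follows from Lemma~\ref{L:leaves}.

\subsection{The fundamental group}\label{P:inertia}
Write $M_0=W\times Q$, with $W=C\times C'\times E$ and $Q=\PP^1\times Z$. The group $G$ acts faithfully on $W$ with quotient $(\PP^1)^3$. The inertia groups of the ramification divisors are generated by elements of the form
$$
(h,0,1),\qquad(0,h',1),\qquad(0,0,-1).
$$
By Lemma~\ref{L:Z}\eqref{Z1}, each of these has a fixed point on $Q$.

Let $T$, $T'$, and $T_E$ be the orbifold fundamental groups of $C/H$, $C'/H$, and $E/\{\pm1\}$. The group $\Pi=T\times T'\times T_E$ surjects onto $G$, and it acts on $\HH\times\HH\times\CC\times Q$ with quotient $M_0/G$. This manifold is simply connected by Lemma~\ref{L:Z}\eqref{Z2}. The three quotient curves are rational, so $\Pi$ is generated by the loops around their branch points. Each such loop has a fixed point on $\HH\times\HH\times\CC$, and by the above it also has one on $Q$. Statement \eqref{i:pi} now follows from Section~\ref{P:pi}.

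\subsection{Zero-cycles}
Let $\psi,\psi',\psi''$ be characters of $H$. The element $(h,h',1)$ acts on
$$
A(C)^\psi\otimes A(C')^{\psi'}\otimes A(E)\otimes A(\PP^1)\otimes A(Z)^{\psi''}
$$
by $\psi(h)\psi'(h')\psi''(h+h')$. This character of $H\times H$ is trivial only if $\psi=\psi'=\psi''$. By Lemma~\ref{L:characters} the summand is then zero unless all three are trivial. The $(H\times H)$-invariants in the full tensor product are therefore $A(E)\otimes A(S)=A(E)$. The invariants of $-1$ on $A(E)$ are $\QQ$, so \eqref{i:chow} follows from Lemma~\ref{L:chow}.

\subsection{Tensors}
Let $\tau$ be a section of the bundle in \eqref{i:tensor}. Its pullback to $M_0$ is defined outside a subset of codimension two, hence everywhere.

We have $\Omega^1_{M_0}=\Omega^1_W\oplus\Omega^1_{\PP^1}\oplus\Omega^1_Z$. Accordingly $\bigotimes_i\Sym^{m_i}\Omega^1_{M_0}$ is a direct sum of exterior tensor products. In each of them the factor on $Z$ is $\bigotimes_i\Sym^{m_i'}\Omega^1_Z$ with $0\leq m_i'\leq m_i$, and the factor on $\PP^1$ is a nonnegative power of $\Omega^1_{\PP^1}$. By Lemma~\ref{L:Z}\eqref{Z3} and the K\"unneth formula, a summand has no sections unless both of these factors have degree zero. So the pullback of $\tau$ comes from a $G$-invariant tensor $\tau_W$ on $W$.

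The tensor $\tau_W$ descends to a rational tensor $\bar\tau$ on $W/G=(\PP^1)^3$, which is regular away from the branch locus. We claim that it is regular everywhere.

Let $\Delta$ be a component of the branch locus, and let $g$ generate its inertia group. By Section~\ref{P:inertia} there is a point $q\in Q$ fixed by $g$. The map $M_0\dashrightarrow X$ is defined on $W^\circ\times Q$, where $W^\circ\subset W$ is the free locus. Indeed, $G$ acts freely there, and this set misses the center of the blowup by Section~\ref{P:omega}. Restricting to $W\times\{q\}$, we get a $g$-invariant rational map $W\dashrightarrow X$ which pulls $\tau$ back to $\tau_W$. It factors through a rational map
$$
\sigma\colon W/\langle g\rangle\dashrightarrow X.
$$
The source is smooth and $X$ is projective, so $\sigma^*\tau$ is regular. On the other hand $\sigma^*\tau$ is the pullback of $\bar\tau$, and $W/\langle g\rangle\rightarrow W/G$ is \'etale over the generic point of $\Delta$. Therefore $\bar\tau$ has no pole along $\Delta$, which proves the claim.

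There are no nonzero covariant tensors of positive degree on $(\PP^1)^3$. Hence $\bar\tau=0$, and so $\tau=0$. This proves \eqref{i:tensor} and completes the proof of Theorem~\ref{T:main}. \qed

\begin{rem}\label{R:notRC}
The variety $X$ dominates $(W\times Z)/G$ by a rational map. Every nontrivial element of $G$ is an involution acting nontrivially on at least two of the factors $C$, $C'$, $E$, $Z$. This quotient therefore has canonical singularities by the Reid--Tai criterion, and the quotient map is \'etale in codimension one. Its canonical class is nef, since $K_Z$ is the pullback of the ample bundle $K_S\otimes L^3$. So the quotient is not uniruled, and $X$ is not rationally connected. One cannot remedy this by choosing $Z$ rationally connected, because every automorphism would then have a fixed point on $Z$.
\end{rem}

\section{An example in dimension four}

We now prove Theorem~\ref{T:four}. The factor $\PP^1\times Z$ of Section~\ref{S:proof} is replaced by a single curve.

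\subsection{}
Fix $\mu\in\CC\setminus\{0,\pm1\}$. Let $B$ be the fiber product, over the line with coordinate $r$, of the two double covers
$$
r=u+u^{-1},\qquad r=\mu(v+v^{-1}).
$$
Their branch loci $\{\pm2\}$ and $\{\pm2\mu\}$ are disjoint. So $B$ is a smooth curve of genus $1$, and $u\colon B\rightarrow\PP^1$ is unramified over $\pm1$. The Galois group $J\simeq(\ZZ/2)^2$ of $B$ over the $r$-line is generated by the inversions of $u$ and of $v$. The quotients of $B$ by these two inversions are rational. Hence $A(B)$ is the sum of $\QQ$ and the eigenspace on which both act by $-1$.

Set
$$
G_0=\{(h,h')\in H\times H\mid h+h'\in\{0,e\}\},\qquad G=G_0\times\{\pm1\}.
$$
Let $(h,h',\varepsilon)$ act on $M_0=C\times C'\times E\times B$ by $h$, $h'$, and $\varepsilon$ on the first three factors, and by
$$
(u,v)\longmapsto\bigl(\varepsilon u^{\chi(h)},\varepsilon v^{\chi(h')}\bigr)
$$
on $B$. The action lifts to $M=N\times C'$, with $N$ as in Section~\ref{P:N}. Let $X$ be the functorial resolution of $M/G$.

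\subsection{The foliation}
Suppose that $(h,h',-1)$ has a fixed point. At such a point $r=\infty$ if $\chi(h)=1$, and $r=0$ if $\chi(h)=-1$. The same holds with $h'$ in place of $h$, so $\chi(h)=\chi(h')$. Since $\chi(e)=-1$, this forces $h=h'$, and then $h=0$ by Section~\ref{P:curves}. Propositions~\ref{P:fixed} and~\ref{P:descent} therefore give a regular foliation on $X$, and it satisfies \eqref{i:leaves} by Lemma~\ref{L:leaves}.

\subsection{Zero-cycles}
The characters of $G_0$ occurring in $A(B)$ are $1$ and $(h,h')\mapsto\chi(h+h')$. Both are trivial on the diagonal subgroup $H\subset G_0$, and the invariants of this subgroup in $A(C)\otimes A(C')$ are $\QQ$ by Lemma~\ref{L:characters}. The second character is nontrivial on $(e,0)$. It follows that
$$
\bigl(A(C)\otimes A(C')\otimes A(E)\otimes A(B)\bigr)^{G_0}=A(E),
$$
and \eqref{i:chow} follows from Lemma~\ref{L:chow} as before.

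\begin{lem}
The quotient $Y=(C\times C'\times B)/G_0$ is simply connected.
\end{lem}

\begin{proof}
Let $T$, $T'$, and $T''$ be the orbifold fundamental groups of $C/H$, $C'/H$, and $B/J$. Each is generated by involutions, one for each branch point, whose product is $1$. The group $G_0$ has order $16$ and embeds in $H\times H\times J$ with index $16$. Its preimage $\Pi$ in $T\times T'\times T''$ is thus a normal subgroup of index $16$, and $Y=(\HH\times\HH\times\CC)/\Pi$.

The subgroup $\Pi_0\subset\Pi$ generated by the elements with fixed points is normal in $T\times T'\times T''$. By Armstrong's theorem it suffices to show that
$$
\Lambda=(T\times T'\times T'')/\Pi_0
$$
has order at most $16$.

Let $\alpha_k\in T$ denote any conjugate of either generator with monodromy $e_k$. Let $\beta_k\in T'$ denote any conjugate of the generator with monodromy $e+e_k$, and $\beta_0$ any conjugate of either generator with monodromy $e$. Finally, let $\gamma$ (resp.\ $\delta$) denote any conjugate of either generator of $T''$ at $r=\pm2$ (resp.\ $r=\pm2\mu$). We have $\chi(e_k)=\chi(e)=-1$ and $\chi(e+e_k)=1$. So, for all choices, the elements
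$$
(\alpha_k,\beta_k,\gamma)\quad(k=1,2,3),\qquad(1,\beta_0,\delta)
$$
lie in $\Pi$. They have fixed points, so they lie in $\Pi_0$.

Varying one entry at a time, we see that the images of $\alpha_k$, $\beta_k$, $\beta_0$, $\gamma$, and $\delta$ in $\Lambda$ do not depend on the choices. In particular they are central. They satisfy $\alpha_k=\beta_k\gamma$ and $\beta_0=\delta$, and the product relation in $T'$ gives $\beta_1\beta_2\beta_3=1$. Hence $\Lambda$ is generated by the four commuting elements $\beta_1,\beta_2,\gamma,\delta$, each of order at most $2$.
\end{proof}

\subsection{}
We have $M_0/G=(Y\times\CC)/T_E$, where $T_E$ acts on $Y$ through $\{\pm1\}$. The group $T_E$ is generated by involutions which have a fixed point on $\CC$ and act on $Y$ as $(0,0,-1)$. This element fixes the images in $Y$ of the points with $u=v=0$. By the lemma and Section~\ref{P:pi}, the variety $X$ is simply connected. This completes the proof of Theorem~\ref{T:four}. \qed

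\begin{thebibliography}{FMST}

\bibitem[Ar]{Armstrong} M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[BC]{BC} I.~Bauer and F.~Catanese, \emph{Some new surfaces with $p_g=q=0$}, in: The Fano Conference, Univ. Torino, 2004, 123--142.

\bibitem[Br]{Brunella} M.~Brunella, \emph{Feuilletages holomorphes sur les surfaces complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997), 569--594.

\bibitem[Dr]{Druel} S.~Druel, \emph{Regular foliations on weak Fano manifolds}, Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017), 207--217.

\bibitem[DPPT]{DPPT} S.~Druel, J.~V.~Pereira, B.~Pym, and F.~Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.

\bibitem[FMST]{FMST} T.~Fassarella, W.~Mendson, J.~P.~dos Santos, and F.~Touzet, \emph{Foliations with small singular set in arbitrary characteristic}, arXiv:2607.18571.

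\bibitem[Fi]{Figueredo} J.~P.~Figueredo, \emph{Codimension one regular foliations on rationally connected threefolds}, Bull. Braz. Math. Soc. \textbf{53} (2022).

\bibitem[Gh]{Ghys} \'E.~Ghys, \emph{Feuilletages holomorphes de codimension un sur les espaces homog\`enes complexes}, Ann. Fac. Sci. Toulouse Math. \textbf{5} (1996), 493--519.

\bibitem[GKK]{GKK} D.~Greb, S.~Kebekus, and S.~J.~Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. \textbf{146} (2010), 193--219.

\bibitem[HV]{HV} J.-M.~Hwang and E.~Viehweg, \emph{Characteristic foliation on a hypersurface of general type in a projective symplectic manifold}, Compos. Math. \textbf{146} (2010), 497--506.

\bibitem[IM]{IM} H.~Inose and M.~Mizukami, \emph{Rational equivalence of $0$-cycles on some surfaces of general type with $p_g=0$}, Math. Ann. \textbf{244} (1979), 205--217.

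\bibitem[Ko1]{Kollar93} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem[Ko2]{Kollar96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Pa]{Pardini} R.~Pardini, \emph{The classification of double planes of general type with $K^2=8$ and $p_g=0$}, J. Algebra \textbf{259} (2003), 95--118.

\bibitem[Ro]{Roitman} A.~A.~Rojtman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. \textbf{111} (1980), 553--569.

\bibitem[Sh]{Shavel} I.~H.~Shavel, \emph{A class of algebraic surfaces of general type constructed from quaternion algebras}, Pacific J. Math. \textbf{76} (1978), 221--245.

\bibitem[Vo]{Voisin} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
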